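\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\slp}{\operatorname{sl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\mm}{\mathsf{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
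\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal local converse theorem for $\SO_{2l}$]{The optimal local converse theorem for quasi-split even special orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and $l\geq2$. We prove that if the discriminant of a quasi-split $\SO_{2l}$ has odd valuation, then the twists by $\GL_n$ with $n\leq l-1$ determine its generic representations up to the outer automorphism. We then find the least number of twists for every quasi-split $\SO_{2l}$, $\Sp_{2l}$ and $\SO_{2l+1}$, in every residual characteristic, and disprove a conjecture of Adrian and Stevens. The main step is a converse theorem for representations of $\GL_{2l}$ of odd conductor.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field with normalized valuation $v$ and residual characteristic $p$, and let $\psi$ be a nontrivial additive character of $F$. To a generic representation $\pi$ of a quasi-split classical group over $F$ and a generic representation $\tau$ of $\GL_n(F)$ one attaches a local factor $\gamma(s,\pi\times\tau,\psi)$ (\cite{JPSS83, Kap15, Sha90}). We say that $\pi$ and $\pi'$ satisfy $\mathcal{C}(r)$ if
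$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$$
for every irreducible generic representation $\tau$ of $\GL_n(F)$ with $1\leq n\leq r$. A local converse theorem gives an $r$ for which this condition identifies the representation. The model is the following result, conjectured by Jacquet.

\begin{thm}[\cite{Cha19, JL18}]\label{Jacquet}
Two irreducible generic representations of $\GL_N(F)$ which have the same central character and satisfy $\mathcal{C}(\lfloor N/2\rfloor)$ are isomorphic.
\end{thm}

For $\SO_{2l+1}$ and $\Sp_{2l}$ the corresponding condition is $\mathcal{C}(l)$ (\cite{JL18, JS03, Jo22, Zha18}). For $\rho\in F^\times$, let $\SO_{2l}^\rho$ be the quasi-split even special orthogonal group with splitting field $F(\sqrt\rho)$, and let $c$ be its outer automorphism. The following theorem is due to Hazeltine (\cite{Haz25}) in the non-split case and to Hazeltine and Liu (\cite{HL23}) in the split case. Haan, Kim and Kwon (\cite{HKK23}) gave an independent proof, and it also follows from \cite{Art13}.

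\begin{thm}[\cite{HKK23, Haz25, HL23}]\label{known}
Let $F$ have characteristic $0$. If two irreducible $\psi$-generic representations $\pi,\pi'$ of $\SO_{2l}^\rho(F)$ have the same central character and satisfy $\mathcal{C}(l)$, then $\pi\cong\pi'$ or $\pi\cong\pi'^c$.
\end{thm}

The ambiguity by $c$ cannot be removed, since $\pi$ and $\pi^c$ have the same twisted gamma factors. The purpose of this paper is to decide when the bound $l$ can be lowered. For non-split groups the answer depends only on the parity of $v(\rho)$.

\begin{thm}[The Local Converse Theorem for $\SO_{2l}$, odd discriminant]\label{main}
Let $F$ have characteristic $0$, let $l\geq2$, and suppose that $v(\rho)$ is odd. If two irreducible $\psi$-generic representations $\pi,\pi'$ of $\SO_{2l}^\rho(F)$ satisfy $\mathcal{C}(l-1)$, then $\pi\cong\pi'$ or $\pi\cong\pi'^c$.
\end{thm}

There is no hypothesis on $p$ or on the central characters. When $p$ is odd, the theorem applies exactly to the groups with ramified splitting field.

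For a group $G$, let $r_{\mathrm{gen}}(G)$ be the least $r\geq0$ such that the central character and $\mathcal{C}(r)$ determine the irreducible $\psi$-generic representations of $G(F)$, up to $c$ in the even orthogonal case. Define $r_{\mathrm{sc}}(G)$ in the same way, with both representations supercuspidal.

\begin{thm}[The optimal bounds]\label{optimal}
Let $F$ have characteristic $0$ and let $l\geq2$. The optimal bounds are as follows.
$$
\begin{array}{l|c|c}
G & r_{\mathrm{gen}}(G) & r_{\mathrm{sc}}(G)\\ \hline
\SO_{2l}^\rho,\ v(\rho)\text{ odd} & l-1 & l-1\\
\SO_{2l}^\rho,\ \rho\text{ a square and }lp\text{ odd} & l & l-1\\
\SO_{2l}^\rho,\text{ all other cases} & l & l\\
\Sp_{2l}\text{ and }\SO_{2l+1} & l & l
\end{array}
$$
\end{thm}

The closest earlier work is that of Adrian and Stevens (\cite{AS25}), which builds on \cite{Adr23, ALST18} and treats split groups with $p$ odd and $p>l$. In that range they showed that $r_{\mathrm{gen}}=l$, and they determined $r_{\mathrm{sc}}$ for split $\SO_{2l}$. For $l$ odd and $p>l$, they conjectured that $\mathcal{C}(l-1)$ separates the self-dual supercuspidal representations of $\GL_{2l}(F)$ of a given parity. This would give $r_{\mathrm{sc}}=l-1$ for $\Sp_{2l}$ and $\SO_{2l+1}$. The conjecture is false.

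\begin{thm}\label{counter}
Let $F$ have characteristic $0$ and let $l\geq3$ be odd. For each parity, orthogonal or symplectic, there are two non-isomorphic self-dual supercuspidal representations of $\GL_{2l}(F)$ of that parity which satisfy $\mathcal{C}(l-1)$.
\end{thm}

We deduce Theorem \ref{main} from the following improvement of Theorem \ref{Jacquet}, which involves no self-duality.

\begin{thm}\label{GL intro}
Let $F$ have any characteristic and let $l\geq2$. Let $\pi,\pi'$ be irreducible generic representations of $\GL_{2l}(F)$ which satisfy $\mathcal{C}(l-1)$. If the conductor exponent of $\pi$ is odd, then $\pi\cong\pi'$.
\end{thm}

Smaller bounds are known for certain explicit families, such as simple supercuspidal representations (\cite{BH14}) and $k$-middle supercuspidal representations with $k$ odd (\cite{AHL26}). For $\GL_4$, conductor parity also appears in the explicit constructions of \cite{Ued26}.

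We now describe the method. Comparing two Whittaker models along the cosets of the mirabolic subgroup gives a function $\mu$ on $F^{2l}\setminus\{0\}$. The condition $\mathcal{C}(l-1)$ says that $\mu=1$ on a subspace of dimension $l$. The functional equation for $\GL_{2l}\times\GL_{2l}$ computes the Fourier transform of $\mu$, and hence its averages over the translates of that subspace. These turn out to be averages of $\gamma(s,\pi'\times\tau,\psi)/\gamma(s,\pi\times\tau,\psi)$ over representations $\tau$ of $\GL_l$, and their values are incompatible with an odd conductor.

Several ingredients come from earlier work. The comparison along the mirabolic subgroup is that of \cite{Che06, Hen93, JL18}. Whittaker functions with small support come from \cite{BH98, PS08} and were applied to the converse problem in \cite{JNS15}. The averaging has finite field antecedents in Anderson's evaluation of Selberg sums (\cite{And90}) and in Yun's appendix to \cite{NZ18}.

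Unlike \cite{Haz25}, we use the functorial transfer to $\GL_{2l}$. For this reason our results on classical groups are restricted to characteristic $0$.

The paper is arranged as follows. Sections \ref{groups} and \ref{zeta} contain the background on parameters and Rankin--Selberg integrals. In \S\ref{special} we relate conductors of pairs to volumes in a lattice chain. Theorems \ref{main} and \ref{GL intro} are proved in \S\ref{proof}, and Theorems \ref{optimal} and \ref{counter} in \S\ref{sharp}.

\section{The groups and representations}\label{groups}

Let $\mathfrak{o}$ be the ring of integers of $F$, $\varpi$ a uniformizer and $q$ the order of the residue field. We take $\psi$ trivial on $\mathfrak{o}$ and nontrivial on $\varpi^{-1}\mathfrak{o}$, and usually omit it from local factors. Let $\eta$ be the nontrivial unramified quadratic character of $F^\times$.

\subsection{Parameters}
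A \emph{parameter} is a finite-dimensional smooth semisimple complex representation $\phi$ of the Weil group $W_F$. We write $a(\phi)$ and $\sw(\phi)$ for its Artin and Swan conductors. The \emph{slope} of an irreducible $\tau$ is $\slp(\tau)=\sw(\tau)/\dim\tau$. It is the least $u\geq0$ such that the ramification group $W_F^{u+}$ acts trivially.

Let $\sigma,\tau$ be irreducible. If $\slp(\sigma)\neq\slp(\tau)$, then
\begin{equation}\label{slopes}
\sw(\sigma\otimes\tau)=\dim\sigma\,\dim\tau\,\max(\slp(\sigma),\slp(\tau)).
\end{equation}
If $\tau$ is not an unramified twist of $\sigma^\vee$, then $a(\sigma\otimes\tau)=\dim\sigma\dim\tau+\sw(\sigma\otimes\tau)$ and
\begin{equation}\label{monomial}
\gamma(s,\sigma\otimes\tau)=\gamma(\tfrac12,\sigma\otimes\tau)\,q^{-(s-\frac12)a(\sigma\otimes\tau)}.
\end{equation}
If $\sigma$ and $\tau$ are bounded, then $\gamma(s,\sigma\otimes\tau)$ has absolute value $1$ on $\re s=\frac12$. Its zeros lie on $\re s=0$ and its poles on $\re s=1$, and $s=1$ is a pole only if $\tau\cong\sigma^\vee$.

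We use the local Langlands correspondence (\cite{HT01, Hen00, LRS93}) and forget the monodromy operator. This gives a bijection $\pi\mapsto\phi_\pi$ from the irreducible generic representations of $\GL_n(F)$ to the parameters of dimension $n$, and it preserves gamma factors of pairs. Irreducible parameters correspond to supercuspidal representations, and bounded parameters give tempered representations. For supercuspidal $\pi$ we put $a(\pi)=a(\phi_\pi)$ and $\slp(\pi)=\slp(\phi_\pi)$.

For parameters of the same dimension, we write $\phi\sim_r\phi'$ if $\gamma(s,\phi\otimes\tau)=\gamma(s,\phi'\otimes\tau)$ whenever $\dim\tau\leq r$. Recall that $\phi\sim_1\phi'$ implies $\det\phi=\det\phi'$ (\cite[Corollary 2.7]{JNS15}).

\begin{lemma}\label{reduction}
Let $l\geq2$ and let $\phi\sim_{l-1}\phi'$ be non-isomorphic parameters of dimension $2l$. Then they have no common constituent, and each of them is irreducible or a sum of two irreducible parameters of dimension $l$.
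\end{lemma}

\begin{proof}
A common constituent could be cancelled, and Theorem \ref{Jacquet} in dimension less than $2l$ would then give $\phi\cong\phi'$. Let $\tau$ be irreducible with $\dim\tau<l$, and let $m(z)$ be the multiplicity of $\tau|\cdot|^z$ in $\phi$. The order of $\gamma(s,\phi\otimes\tau^\vee)$ at $s=z$ is $m(-z)-m(1-z)$. These orders determine $m$, since $m(z)=0$ for $|\re z|$ large. So $\tau$ has the same multiplicity in $\phi$ and $\phi'$, and that multiplicity must be $0$.
\end{proof}

\subsection{Classical groups}
In this subsection $F$ has characteristic $0$. Let $\SO_{2l}^\rho$ be the special orthogonal group of the sum of $l-1$ hyperbolic planes and the form $x^2-\rho y^2$. Let $\omega_\rho$ be the character attached to $F(\sqrt\rho)/F$. Its conductor is the valuation of the discriminant of this extension, so $a(\omega_\rho)\equiv v(\rho)\pmod2$.

For each group we fix a Whittaker datum, to which ``$\psi$-generic'' refers. We use Shahidi's gamma factors, which coincide with the normalized Rankin--Selberg factors (\cite{Kap15}). For representations with the same central character, they give the same condition $\mathcal{C}(r)$ as the factors of \cite[\S3]{Haz25}.

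A parameter \emph{for} $\SO_{2l}^\rho$ is an orthogonal parameter of dimension $2l$ and determinant $\omega_\rho$. A parameter for $\Sp_{2l}$ is orthogonal of dimension $2l+1$ and determinant $1$, and one for $\SO_{2l+1}$ is symplectic of dimension $2l$. An orthogonal (resp.\ symplectic) parameter is called \emph{cuspidal} if it is a sum of pairwise distinct irreducible orthogonal (resp.\ symplectic) parameters.

\begin{thm}\label{transfer}
Let $G$ be one of these groups.
\begin{enumerate}
\item Each irreducible $\psi$-generic representation $\pi$ of $G(F)$ has a parameter $\phi_\pi$ for $G$ such that $\gamma(s,\pi\times\tau)=\gamma(s,\phi_\pi\otimes\phi_\tau)$ for all generic $\tau$. The map $\pi\mapsto\phi_\pi$ is compatible with parabolic induction, and $\phi_{\pi^c}\cong\phi_\pi$.
\item The parameters of the $\psi$-generic supercuspidal representations are exactly the cuspidal parameters for $G$.
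\item For $G=\SO_{2l}^\rho$ or $\Sp_{2l}$, the central character $\omega_\pi$ of $\pi$ satisfies
$$\omega_\pi(-1)=\varepsilon(\tfrac12,\phi_\pi,\psi)/\varepsilon(\tfrac12,\det\phi_\pi,\psi).$$
\end{enumerate}
\end{thm}

Parts (1) and (2) follow from \cite{Art13, CKPSS04, CPSS11, JS12}; see \cite[\S6]{JaL24} for an account. Part (3) is the root number formula of \cite{Lap04, LR05}. Both of its sides are multiplicative under parabolic induction, so only the supercuspidal case is needed.

\section{Zeta integrals and the gamma factor}\label{zeta}

In \S\S\ref{zeta}--\ref{special} the characteristic of $F$ is arbitrary. Put $G_n=\GL_n(F)$, where $n\geq2$. It acts on the right on the space $V=F^n$ of row vectors, with basis $e_1,\dots,e_n$. Let $U=U_n$ be the upper unitriangular subgroup with its character $\psi(u)=\psi(\sum u_{i,i+1})$, and let $P$ be the stabilizer of $e_n$. For $x\neq0$ and $0\leq r<n$, put
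$$C_x=\{g\in G_n: e_ng=x\},\qquad V_r=\langle e_{n-r+1},\dots,e_n\rangle,\qquad X_r=e_{n-r}+V_r.$$
The measures on $V$, $V_r$ and their translates give the standard lattices volume $1$.

Let $J$ be the antidiagonal permutation matrix. Put $g^\iota=J\,{}^tg^{-1}J$ and $[x,y]=xJ\,{}^ty$. Then $[xg,yg^\iota]=[x,y]$, and the orthogonal complement of $V_r$ is $V_{n-r}$. The Fourier transform is $\widehat\Phi(y)=\int_V\Phi(x)\psi([x,y])dx$. If $W$ lies in the Whittaker model $\cW(\pi,\psi)$, then $W^\iota(g)=W(g^\iota)$ lies in $\cW(\pi^\vee,\psi^{-1})$.

We use the following facts about an irreducible tempered representation $\pi$ (\cite{Ber84, BZ76}).
\begin{enumerate}
\item[(K1)] Restriction to $P$ is injective on $\cW(\pi,\psi)$. Its image contains the compactly induced representation $\mathrm{ind}_U^P\psi$, and equals it if $\pi$ is supercuspidal.
\item[(K2)] The form $\langle W,W'\rangle=\int_{U\backslash P}W\overline{W'}$ is a $G_n$-invariant inner product.
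\item[(K3)] The representation $\mathrm{ind}_U^P\psi$ is irreducible and has a unique Whittaker functional up to scalars.
\end{enumerate}

\subsection{The integrals for $\GL_n\times\GL_n$}
Let $\pi$ be unitary supercuspidal and $\pi'$ irreducible tempered. For $x\neq0$ and $W\in\cW(\pi,\psi)$, (K1) gives unique elements $T_xW\in\cW(\pi',\psi)$ and $D_xW\in\cW(\pi,\psi)$ such that
$$T_xW(g)=W(g),\qquad D_xW(g)=|\det g|\,W(g)\qquad(g\in C_x).$$
The operator $D_x$ is diagonalizable with positive eigenvalues. The map $x\mapsto T_xD_x^sW$ is locally constant on $V\setminus\{0\}$, because $W$ and $T_xD_x^sW$ are smooth vectors. For $z\in F^\times$,
\begin{equation}\label{homog}
T_{zx}D_{zx}^s=\omega_\pi(z)\,\omega_{\pi'}(z)^{-1}|z|^{ns}\,T_xD_x^s.
\end{equation}
So the values of this map span a finite-dimensional space. Applying the same construction to $\pi^\vee$ and $\pi'^\vee$, we define $T_y^\iota$ and $D_y^\iota$ by $(T_y^\iota W)^\iota=T_y(W^\iota)$ and $(D_y^\iota W)^\iota=D_y(W^\iota)$.

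\begin{prop}\label{FE n}
There is a constant $b\neq0$ such that, for $W\in\cW(\pi,\psi)$, $\Phi\in C_c^\infty(V)$ and $0<\re s<1$,
$$\gamma(s,\pi\times\pi'^\vee)\int_V\Phi(x)\,T_xD_x^{s-1}W\,dx=b\int_V\widehat\Phi(y)\,T_y^\iota(D_y^\iota)^{-s}W\,dy.$$
If $\int\Phi=0$, the identity holds for all $\re s>0$.
\end{prop}

\begin{proof}
By \eqref{homog}, the left integral converges for $\re s>0$. The right one converges for $\re s<1$, and for all $s$ if $\widehat\Phi$ vanishes near $0$. Integrating first along the cosets $C_x$, with suitably normalized measures, gives
$$\int_{U\backslash G_n}W(g)\overline{W'(g)}\,\Phi(e_ng)|\det g|^sdg=\int_V\Phi(x)\,\langle T_xD_x^{s-1}W,W'\rangle\,dx$$
for $W'\in\cW(\pi',\psi)$. The dual integral is obtained by replacing $W,W',\Phi,s$ with $W^\iota,W'^\iota,\widehat\Phi,1-s$. It unfolds in the same way, with an invariant inner product on $\pi'$ in place of $\langle\ ,\ \rangle$. These inner products are proportional, so the claim is the functional equation of \cite[Theorem 2.7]{JPSS83}.
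\end{proof}

\subsection{The integrals for $\GL_n\times\GL_r$}
Let $1\leq r<n$, and let $\cS_r=C_c^\infty(U_r\backslash G_r,\psi)$. We write $h\cdot f$ for the right translate of $f$ by $h$. A function has \emph{degree} $j$ if it is supported where $v(\det)=j$. For $\tau$ irreducible generic and $W_\tau\in\cW(\tau,\psi^{-1})$, put
$$Z(s,f,W_\tau)=\int_{U_r\backslash G_r}f(h)W_\tau(h)|\det h|^{s-\frac12}dh.$$
If $f\in\cS_r$ and all these integrals vanish, then $f=0$ (\cite[Lemma 3.2]{JS85}).

Let $\pr_\fs$ be the projector attached to a Bernstein component $\fs$ of $G_r$ (\cite{BD84}). The spaces $\pr_\fs\cS_r$ are nonzero and mutually orthogonal for the $L^2$ inner product. They are stable under multiplication by unramified characters of the determinant, so they are graded by degree. The space $\pr_\fs\cS_r$ pairs nontrivially with $\cW(\tau,\psi^{-1})$ only if $\tau^\vee\in\fs$.

If $\pi$ is a supercuspidal representation of $G_n$, put
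$$a(\pi,\fs)=a(\phi_\pi\otimes\phi_\tau)\qquad(\tau^\vee\in\fs).$$
The \emph{slopes of $\fs$} are the slopes of the constituents of $\phi_\tau$. Neither definition depends on the choice of $\tau$.

Let $\pi$ be irreducible tempered, let $W\in\cW(\pi,\psi)$, and put $\alpha=\left(\begin{smallmatrix}0&I_r\\ I_{n-r}&0\end{smallmatrix}\right)$. Define
\begin{align*}
\cA_rW(h)&=|\det h|^{\frac{n-r-1}2}\,W(\diag(I_{n-r},h)),\\
\cB_rW(h)&=|\det h|^{-\frac{n-r-1}2}\int W\left(\begin{pmatrix}h&&\\ Y&I_{n-r-1}&\\ &&1\end{pmatrix}\alpha\right)dY.
\end{align*}
Since $e_n\alpha=e_{n-r}$, the function $\cB_rW$ depends only on the restriction of $W$ to $C_{e_{n-r}}$. If $\pi$ is supercuspidal, both functions lie in $\cS_r$. In general, the degrees occurring in $\cA_rW$ are bounded above, and each homogeneous part lies in $\cS_r$.

Apply \cite[Theorem 2.7]{JPSS83} to $\pi(\alpha)W$, with the largest unipotent integration on the right-hand side. It reads
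\begin{equation}\label{FE r}
Z(s,\cA_rW,W_\tau)=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau)\,Z(s,\cB_rW,W_\tau),
\end{equation}
where the left-hand side converges for $\re s\ll0$.

\begin{lemma}\label{degrees}
Let $\pi$ be unitary supercuspidal, and suppose that $\cA_rW$ has degree $0$.
\begin{enumerate}
\item If $W|_{C_{e_{n-r}}}$ has degree $j$ and $\pr_\fs\cA_rW\neq0$, then $a(\pi,\fs)=-j$.
\item If $r=n-1$ and $\cA_rW\in\pr_\fs\cS_r$, then $W|_{C_{e_1}}$ has degree $-a(\pi,\fs)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{FE r} is constant in $s$. By \eqref{monomial}, only the part of $\cB_rW$ of degree $-a(\phi_\pi\otimes\phi_\tau)$ can pair nontrivially with $W_\tau$. It does so exactly when $\cA_rW$ does. Both claims follow, since $\cB_{n-1}W(h)=W(\diag(h,1)\alpha)$.
\end{proof}

For a row vector $\xi\in F^r=V_r$, let $u_\xi\in U$ be the identity matrix with its row $e_{n-r}$ replaced by $e_{n-r}+\xi$. Then $\cA_r(\pi(u_\xi)W)=\mm_\xi\cA_rW$, where
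$$(\mm_\xi f)(h)=\psi\big((\xi h^{-1})_1\big)f(h)$$
and the subscript denotes the first coordinate. We have $\mm_\xi(h\cdot f)=h\cdot\mm_{\xi h}f$. Under $\iota$, the resulting representation of $G_r\ltimes F^r$ on $\cS_r$ is the one in (K3) for $G_{r+1}$, with $\psi$ replaced by $\psi^{-1}$.

\section{Special Whittaker functions}\label{special}

In this section $\pi$ is a unitary supercuspidal representation of $G_n$.

\subsection{The lattice chain}
By \cite[Chapters 6 and 8]{BK93}, we have $\pi\cong\mathrm{ind}_\fK^{G_n}\Lambda$, where $\fK$ is the normalizer of a chain of lattices $(L_j)_{j\in\Z}$ in $V$. Here $L_j\supset L_{j+1}$, every quotient $L_j/L_{j+1}$ has the same dimension $t$ over the residue field, and $L_{j+n/t}=\varpi L_j$.

Mackey theory writes $\operatorname{Hom}_U(\pi,\psi)$ as a product indexed by $U\backslash G_n/\fK$. This space is a line, so only one double coset contributes (cf.\ \cite{BH98, PS08}). After conjugating $\fK$, we obtain $W_0\in\cW(\pi,\psi)$ which is supported in $U\fK$ and satisfies $W_0(I_n)=1$.

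Put $\val(x)=\max\{j:x\in L_j\}$, with the chain indexed so that $\val(e_n)=0$. For $k\in\fK$ we have $\val(xk)=\val(x)+v(\det k)/t$. Therefore
\begin{equation}\label{support}
W_0|_{C_x}\text{ has degree }t\val(x),\qquad D_xW_0=q^{-t\val(x)}W_0.
\end{equation}

The group $\fK^\iota$ normalizes the chain of dual lattices $L_j^\perp=\{y:\psi([L_j,y])=1\}$, and $W_0^\iota$ is supported in $U\fK^\iota$. So \eqref{support} also holds for $W_0^\iota$, with a function $\val^\iota$. For some integer $j_0$,
\begin{equation}\label{dual shell}
\{y:\val^\iota(y)=k\}=L_{j_0-k+1}^\perp\setminus L_{j_0-k}^\perp\qquad(k\in\Z).
\end{equation}

Since $\diag(I_{n-r},h)^\iota$ fixes $e_n$, the function $f_0=\cA_rW_0$ has degree $0$. Also $f_0(I_r)=1$. Applying Lemma \ref{degrees}(1) to $\pi(u_\xi)W_0$ gives
\begin{equation}\label{shell}
\pr_\fs\mm_\xi f_0\neq0\quad\Longrightarrow\quad a(\pi,\fs)=-t\val(e_{n-r}+\xi).
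\end{equation}

\subsection{The mass of a Bernstein component}

\begin{prop}\label{mass}
For each Bernstein component $\fs$ of $G_r$ there is a number $\nu(\fs)>0$, independent of $\pi$ and $n$, such that
\begin{equation}\label{nu}
\int_{F^r}\psi(-\xi_1)\,(\pr_\fs\mm_\xi f)(I_r)\,d\xi=\nu(\fs)f(I_r)\qquad(f\in\cS_r).
\end{equation}
For each integer $A$, only finitely many $\fs$ have $a(\pi,\fs)=A$, and
\begin{equation}\label{volume}
\sum_{a(\pi,\fs)=A}\nu(\fs)=\vol\{x\in X_r:-t\val(x)=A\}.
\end{equation}
\end{prop}

\begin{proof}
By irreducibility, every $f\in\cS_r$ is a linear combination of functions $h\cdot\mm_\zeta f_0$. So \eqref{shell} shows that the locally constant map $\xi\mapsto\pr_\fs\mm_\xi f$ has compact support. The left-hand side of \eqref{nu} transforms by $\psi$ under $U_r$ and by $\psi(\zeta_1)$ under $\mm_\zeta$. By (K3), it equals $\nu(\fs)f(I_r)$ for some constant $\nu(\fs)$.

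Applying this to $h\cdot f$ gives $\int(\mm_{-\xi}\pr_\fs\mm_\xi f)(h)\,d\xi=\nu(\fs)|\det h|f(h)$. Pairing with $f$, we obtain
$$\int_{F^r}\|\pr_\fs\mm_\xi f\|^2d\xi=\nu(\fs)\int_{U_r\backslash G_r}|f(h)|^2|\det h|\,dh.$$
Taking $0\neq f\in\pr_\fs\cS_r$ shows that $\nu(\fs)>0$.

Now take $f=f_0$. As $e_{n-r}+\xi$ runs through the compact set in \eqref{volume}, the functions $\mm_\xi f_0$ span a finite-dimensional space. By \eqref{shell} and positivity, every $\fs$ with $a(\pi,\fs)=A$ occurs in that space, so there are finitely many. Summing \eqref{nu} over them and using \eqref{shell} gives \eqref{volume}.
\end{proof}

For a finite set $\fM$ of components, write $\nu(\fM)=\sum_{\fs\in\fM}\nu(\fs)$. The \emph{unramified component} is the one containing the unramified principal series. It satisfies $a(\pi,\fs)=r\,a(\pi)$.

\begin{cor}\label{inner}
Suppose that $a(\pi,\fs)\geq r\,a(\pi)$ for every component $\fs$ of $G_r$, and let $\fM$ be the set of components for which equality holds. Then
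$$\nu(\fM)=\prod_{k=1}^rq^{\lfloor k\,a(\pi)/n\rfloor}.$$
\end{cor}

\begin{proof}
For $1\leq i\leq r$, the minimum of $a(\pi,\fs)$ over the components of $G_i$ is $i\,a(\pi)$, as one sees by appending $r-i$ trivial characters. By \eqref{volume}, the maximum of $\val$ on $X_i$ is $-i\,a(\pi)/t$. This is also true for $i=0$.

Choose $x_i\in X_i$ attaining the maximum. Maximality gives $\val(zx_i+y)=\min(\val(zx_i),\val(y))$ for $z\in F$ and $y\in V_i$. So the unitriangular basis $x_0,\dots,x_{r-1}$ of $V_r$ splits every lattice $V_r\cap L_j$. By \eqref{volume}, $\nu(\fM)=\vol(V_r\cap L_{\val(x_r)})$. Finally, $zx_i$ lies in this lattice exactly when $v(z)\geq-(r-i)a(\pi)/n$.
\end{proof}

\begin{cor}\label{depth}
Let $u>0$, and let $\fN$ be the set of components of $G_r$ all of whose slopes are less than $u$. Then
$$\nu(\fN)=\prod_{k=1}^rq^{\lceil k(1+u)\rceil-1}.$$
\end{cor}

\begin{proof}
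Choose a prime $N>\max(r,p)$ and a positive integer $m$ prime to $N$ such that $m/N<u$ and $[m/N,u)$ contains no fraction of denominator at most $r$. Induce a unitary character of Swan conductor $m$ from $F(\varpi^{1/N})$. This gives an irreducible parameter of dimension $N$ and slope $m/N$. By \eqref{slopes}, Corollary \ref{inner} applies to the corresponding supercuspidal representation, with $\fM=\fN$. It remains to note that $\lfloor k(1+m/N)\rfloor=\lceil k(1+u)\rceil-1$ for $k\leq r$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}
Everything rests on the following statement.

\begin{thm}\label{GL}
Let $l\geq2$, and let $\phi\sim_{l-1}\phi'$ be parameters of dimension $2l$. If $a(\phi)$ is odd, then $\phi\cong\phi'$.
\end{thm}

After Lemma \ref{reduction} and an unramified twist, two cases remain. In \S\S\ref{l-1}--\ref{l} we treat the case where one parameter is irreducible, using $W_0$ and the masses $\nu(\fs)$. In \S\ref{red} we treat the case where both are reducible, by showing that a ratio of gamma factors on $\GL_l$ determines the operators $D_x$ up to a scalar. Theorem \ref{main} follows because the conductor of an orthogonal parameter has the same parity as that of its determinant.

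\section{Proof of the local converse theorem}\label{proof}

In \S\S\ref{l-1}--\ref{l} we put $n=2l\geq4$ and prove the following proposition.

\begin{prop}\label{irreducible}
Let $\pi$ be a unitary supercuspidal representation of $G_n$ with $a(\pi)$ odd, and let $\pi'$ have a bounded parameter. If $\pi$ and $\pi'$ satisfy $\mathcal{C}(l-1)$, then $\pi\cong\pi'$.
\end{prop}

We assume $\pi\not\cong\pi'$ and use the notation of \S\ref{special} for $\pi$. Define
$$\mu(x)=(T_xW_0)(I_n),\qquad\mu^\iota(y)=(T_y^\iota W_0)(I_n).$$
The central characters agree, so these locally constant functions on $V\setminus\{0\}$ are invariant under $F^\times$.

\subsection{\texorpdfstring{Twists up to $\GL_{l-1}$}{Twists up to GL(l-1)}}\label{l-1}
Let $1\leq r\leq l$. For an irreducible generic representation $\tau$ of $G_r$, put
$$R(s,\tau)=\gamma(s,\pi'\times\tau)/\gamma(s,\pi\times\tau).$$
By multiplicativity, $R=1$ unless $r=l$ and $\tau$ is supercuspidal. For $\tau^\vee\in\fs$, let $\lambda_\fs$ be the constant term of the expansion of $R(s,\tau)$ in powers of $q^s$, for $\re s\ll0$. An unramified twist of $\tau$ only shifts $s$, so $\lambda_\fs$ depends only on $\fs$.

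If $\tau$ is unitary supercuspidal, then $R$ is holomorphic for $\re s<1$ and has absolute value $1$ on $\re s=\frac12$. Hence
\begin{equation}\label{lambda}
|\lambda_\fs|\leq1,\qquad\lambda_\fs=1\text{ unless $r=l$ and $\fs$ is supercuspidal}.
\end{equation}

\begin{lemma}\label{mu}
We have $\mu=\mu^\iota=1$ on $V_l\setminus\{0\}$. For each $j\in\Z$,
\begin{equation}\label{average}
\int_{x\in X_l,\ \val(x)=j}\mu(x)\,dx=\sum_{a(\pi,\fs)=-tj}\lambda_\fs\,\nu(\fs),
\end{equation}
where $\fs$ runs over components of $G_l$.
\end{lemma}

\begin{proof}
Let $1\leq r\leq l$ and $x=e_{n-r}+\xi\in X_r$. The functions $W=\pi(u_\xi)W_0$ and $W'=\pi'(u_\xi)T_xW_0$ agree on $C_{e_{n-r}}$. By \eqref{FE r},
$$Z(s,\cA_rW',W_\tau)=R(s,\tau)\,Z(s,\mm_\xi f_0,W_\tau).$$
The last integral is constant in $s$. Comparing constant terms for all $\tau$ shows that the degree $0$ part of $\cA_rW'$ is $\sum_\fs\lambda_\fs\pr_\fs\mm_\xi f_0$. Evaluating at $I_r$ gives
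$$\mu(x)=\psi(-\xi_1)\sum_\fs\lambda_\fs\,(\pr_\fs\mm_\xi f_0)(I_r).$$
For $r=l$, we integrate this identity and apply \eqref{shell} and \eqref{nu} to obtain \eqref{average}.

For $r<l$, it gives $\mu=1$ on $X_r$. Also $\mu(e_n)=1$, and $V_l\setminus\{0\}$ is the union of the sets $F^\times X_r$ with $0\leq r<l$. The same argument applies to $\pi^\vee$ and $\pi'^\vee$, which also satisfy $\mathcal{C}(l-1)$.
\end{proof}

For $x_0\in V$, put $M(x_0,j)=\vol((x_0+V_l)\cap L_j)$, and write $M(j)=M(0,j)$. Then $M(j+1)=q^{-d_j}M(j)$, where $d_j$ is the dimension of the image of $V_l\cap L_j$ in $L_j/L_{j+1}$. The sequence $(d_j)$ has period $n/t$, and
\begin{equation}\label{dj}
0\leq d_j\leq t,\qquad d_0>0,\qquad\sum_{j\bmod n/t}d_j=l.
\end{equation}
Apply \eqref{volume} to the unramified component of $G_1$. It gives $x\in X_1\subset V_l$ with $-t\val(x)=a(\pi)$. Since $a(\pi)$ is odd, we conclude that
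\begin{equation}\label{odd}
t\mid a(\pi),\qquad d_j>0\text{ for some odd }j.
\end{equation}

\begin{lemma}\label{not twist}
The representation $\pi'$ is not an unramified twist of $\pi$.
\end{lemma}

\begin{proof}
Suppose that $\pi'=\pi\otimes(\chi\circ\det)$ with $\chi$ unramified, and put $\zeta=\chi(\varpi)^{-t}$. Then $\zeta\neq1$, for otherwise $\chi\circ\det$ is trivial on $\fK$ and $\pi'\cong\pi$. By \eqref{support}, $\mu(x)=\zeta^{\val(x)}$. By Lemma \ref{mu}, the order $o$ of $\zeta$ divides every $j$ with $d_j>0$, and in particular it divides $n/t$. Now \eqref{dj} gives $l\leq n/o$, so $o=2$. This contradicts \eqref{odd}.
\end{proof}

\begin{prop}\label{Fourier}
There are a real number $C>0$ and an integer $d\geq0$ such that, for all $x_0\in V$ and $j\in\Z$,
\begin{equation}\label{key}
\int_{x\in x_0+V_l,\ \val(x)=j}\mu(x)\,dx=C\big(q^tM(x_0,j+d+1)-M(x_0,j+d)\big).
\end{equation}
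\end{prop}

\begin{proof}
Let $\mu_j$ be the restriction of $\mu$ to $\{\val=j\}$, extended by zero, and define $\mu_k^\iota$ similarly. These functions lie in $C_c^\infty(V)$. By Lemma \ref{not twist}, $\gamma(s,\pi\times\pi'^\vee)$ is a nonzero multiple of $q^{-As}$ for some integer $A$.

Take $W=W_0$ in Proposition \ref{FE n} and evaluate at $I_n$. By \eqref{support}, there is $b_1\neq0$ such that
$$q^{-As}\sum_jq^{-tj(s-1)}\int\Phi\,\mu_j=b_1\sum_kq^{tks}\int\widehat\Phi\,\mu_k^\iota\qquad(0<\re s<1).$$
Compare the coefficients of these Laurent series. Since $\mu_0\neq0$, we find that $t\mid A$ and
$$\mu_j=b_1q^{-tj}\,\widehat{\mu_k^\iota},\qquad k=-j-A/t.$$
By \eqref{dual shell}, there is an integer $d$, independent of $j$, such that $\{\val^\iota=k\}=L_{j+d+1}^\perp\setminus L_{j+d}^\perp$.

Since $\mu_j$ is supported in $L_j$, the function $\mu_k^\iota$ is invariant under translation by $L_j^\perp$. It vanishes at $0$, and hence on $L_j^\perp$. It is not identically zero when $j=0$, so $d\geq0$.

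The subspace $V_l$ is its own orthogonal complement. So for $\Phi\in C_c^\infty(V)$,
$$\int_{x_0+V_l}\widehat\Phi(x)\,dx=\int_{V_l}\Phi(y)\psi([x_0,y])\,dy.$$
By Lemma \ref{mu}, $\mu_k^\iota$ agrees on $V_l$ with $1_{L_{j+d+1}^\perp}-1_{L_{j+d}^\perp}$. We may therefore replace it by this function when we integrate $\mu_j$ over $x_0+V_l$. The Fourier transform of $1_{L_i^\perp}$ is $q^{ti}\vol(L_0)^{-1}1_{L_i}$. This gives \eqref{key} with $C=b_1q^{td}\vol(L_0)^{-1}$.

Finally, take $x_0=0$ and $j=0$. The left-hand side is $M(0)-M(1)>0$, and the bracket on the right is nonnegative by \eqref{dj}. Hence $C>0$.
\end{proof}

\begin{lemma}\label{t}
We have $t\geq2$.
\end{lemma}

\begin{proof}
Suppose that $t=1$, so that each $d_j$ is $0$ or $1$. For $x_0=0$, equation \eqref{key} reads
$$(1-q^{-d_j})M(j)=C\,(q^{1-d_{j+d}}-1)\,M(j+d).$$
If $d_j=1$, it follows that $d_{j+d}=0$ and $M(j+d)/M(j)=1/(qC)$. In that case
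$$M(j+1+d)/M(j+1)=q\,M(j+d)/M(j)\neq1/(qC),$$
so $d_{j+1}=0$. Thus no two consecutive terms of $(d_j)$ equal $1$. By \eqref{dj}, half of the terms in each period equal $1$, and $d_0=1$. Hence $d_j=0$ for all odd $j$, contrary to \eqref{odd}.
\end{proof}

\subsection{\texorpdfstring{Twists by $\GL_l$}{Twists by GL(l)}}\label{l}
We have no hypothesis on these twists, but Proposition \ref{Fourier} computes their average.

\begin{proof}[Proof of Proposition \ref{irreducible}]
Let $j$ be the maximum of $\val$ on $X_l$. By \eqref{volume}, $-tj$ is the minimum of $a(\pi,\fs)$ over the components of $G_l$. Let $\fM$ be the set of components attaining it, and let $\fM_{\mathrm{sc}}$ be its subset of supercuspidal components.

Take $x_0=e_{n-l}$ in \eqref{key}. Since $d\geq0$, we have $M(x_0,j+d+1)=0$, so the right-hand side is at most $0$. By \eqref{average} and \eqref{lambda},
$$0\geq\sum_{\fs\in\fM}\lambda_\fs\,\nu(\fs)\geq\nu(\fM\setminus\fM_{\mathrm{sc}})-\nu(\fM_{\mathrm{sc}}).$$
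Therefore
\begin{equation}\label{half}
\nu(\fM_{\mathrm{sc}})\geq\tfrac12\nu(\fM)>0.
\end{equation}

Put $u=\slp(\pi)=a(\pi)/n-1$. As $a(\pi)$ is odd, $u$ is positive and does not lie in $\frac1l\Z$. The slope of a supercuspidal component $\fs$ of $G_l$ does lie in $\frac1l\Z$. By \eqref{slopes}, such a component satisfies $a(\pi,\fs)\geq l\,a(\pi)$, with equality exactly when its slope is less than $u$. The set $\fM_{\mathrm{sc}}$ is nonempty, and the unramified component has $a(\pi,\fs)=l\,a(\pi)$. So the minimum is $l\,a(\pi)$.

Let $\fN$ be the set of components of $G_l$ all of whose slopes are less than $u$. It contains $\fM_{\mathrm{sc}}$. It also contains the unramified component, which is not supercuspidal because $l\geq2$. Corollaries \ref{inner} and \ref{depth} give
$$\nu(\fM)=\prod_{k=1}^lq^{\lfloor k(1+u)\rfloor},\qquad\nu(\fN)=\prod_{k=1}^lq^{\lceil k(1+u)\rceil-1}.$$
Each factor of the second product is at most the corresponding factor of the first. Take $k=n/t$, which is at most $l$ by Lemma \ref{t}. Then $k(1+u)=a(\pi)/t$ is an integer by \eqref{odd}, and the two factors differ by a factor of $q$. Hence
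$$\nu(\fM_{\mathrm{sc}})<\nu(\fN)\leq q^{-1}\nu(\fM)\leq\tfrac12\nu(\fM).$$
This contradicts \eqref{half}.
\end{proof}

\subsection{Reducible parameters}\label{red}
In this subsection $n\geq2$ is arbitrary.

\begin{prop}\label{ratio}
Let $\sigma,\sigma',\kappa,\kappa'$ be unitary supercuspidal representations of $G_n$ with $\sigma\not\cong\sigma'$. Suppose that
$$\frac{\gamma(s,\sigma'\times\tau)}{\gamma(s,\sigma\times\tau)}=\frac{\gamma(s,\kappa'\times\tau)}{\gamma(s,\kappa\times\tau)}$$
for all irreducible generic representations $\tau$ of $G_r$ with $r\leq n-1$. Then $a(\sigma)=a(\kappa)$.
\end{prop}

\begin{proof}
Theorem \ref{Jacquet} shows that $\kappa\not\cong\kappa'$. The case $r=1$ gives $\omega_\sigma/\omega_{\sigma'}=\omega_\kappa/\omega_{\kappa'}$.

By (K1) and (K2) for the contragredients, the map $\cA_{n-1}$ identifies each of the four Whittaker models with $\cS=\cS_{n-1}$. All four representations then act unitarily on $\cS$ for the $L^2$ inner product. Regard the operators of \S\ref{zeta} as operators on $\cS$. We write $T,D$ for those of $(\sigma,\sigma')$ and $\widetilde T,\widetilde D$ for those of $(\kappa,\kappa')$. If $y=e_ng$, then
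$$T_y^\iota=\sigma'(g^\iota)^{-1}\sigma(g^\iota),\qquad D_y^\iota=|\det g|\,\sigma(g^\iota)^{-1}E\,\sigma(g^\iota),$$
where $E$ is multiplication by $|\det h|^{-1}$. So $T_y^\iota$ is unitary, and $D_y^\iota$ is self-adjoint and diagonalizable with positive eigenvalues. The same holds for the second pair.

\emph{Step 1: $T_x=\widetilde T_x$ for all $x$.} Let $x=e_1+\xi\in X_{n-1}$ and $f\in\cS$. As in Lemma \ref{mu}, equation \eqref{FE r} gives
$$Z(s,\mm_\xi T_xf,W_\tau)=\frac{\gamma(s,\sigma'\times\tau)}{\gamma(s,\sigma\times\tau)}\,Z(s,\mm_\xi f,W_\tau)$$
for all generic representations $\tau$ of $G_{n-1}$. These identities determine $T_xf$, so $T_x=\widetilde T_x$. By \eqref{homog}, the equality extends to the dense set $F^\times X_{n-1}$. By local constancy it holds for all $x\neq0$.

\emph{Step 2: $T_y^\iota=\widetilde T_y^\iota$ and $D_y^\iota=\widetilde D_y^\iota$ for all $y$.} Apply Proposition \ref{FE n} to both pairs at $s=1$, with $\widehat\Phi\in C_c^\infty(V\setminus\{0\})$ arbitrary. The two gamma factors are finite and nonzero there, because $\sigma\not\cong\sigma'$ and $\kappa\not\cong\kappa'$. By Step 1, there is a constant $b_2$ such that
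$$T_y^\iota(D_y^\iota)^{-1}=b_2\,\widetilde T_y^\iota(\widetilde D_y^\iota)^{-1}\qquad(y\neq0).$$
Taking $y=e_n$ gives $b_2=1$. Hence $\|(D_y^\iota)^{-1}f\|=\|(\widetilde D_y^\iota)^{-1}f\|$ for all $f$, and polarization gives $(D_y^\iota)^{-2}=(\widetilde D_y^\iota)^{-2}$. The claim follows.

\emph{Step 3.} Apply Proposition \ref{FE n} to both pairs at $s=2$. By Steps 1 and 2, there is a constant $b_3\neq0$ such that
$$\int_V\Phi(x)\,T_x(D_x-b_3\widetilde D_x)f\,dx=0$$
whenever $\int\Phi=0$. So $T_x(D_x-b_3\widetilde D_x)f$ is independent of $x$, and \eqref{homog} forces it to vanish. Since $T_x$ is injective, $D_x=b_3\widetilde D_x$.

Let $\fs$ be a component of $G_{n-1}$, and choose a nonzero $f\in\pr_\fs\cS$ of degree $0$. By Lemma \ref{degrees}(2),
$$D_{e_1}f=q^{a(\sigma,\fs)}f,\qquad\widetilde D_{e_1}f=q^{a(\kappa,\fs)}f.$$
So $a(\sigma,\fs)-a(\kappa,\fs)$ does not depend on $\fs$. By \eqref{slopes}, it vanishes when all slopes of $\fs$ are large. For the unramified component it equals $(n-1)(a(\sigma)-a(\kappa))$.
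\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{GL}]
Suppose that $\phi\not\cong\phi'$. Then Lemma \ref{reduction} applies, and \eqref{monomial} gives $a(\phi')=a(\phi)$.

Assume first that both parameters are bounded. If one of them is irreducible, Proposition \ref{irreducible} gives a contradiction. Otherwise $\phi=\sigma_1\oplus\sigma_2$ and $\phi'=\sigma_1'\oplus\sigma_2'$, with all four constituents of dimension $l$ and $\sigma_i\not\cong\sigma_j'$. Apply Proposition \ref{ratio}, with $n=l$, to
$$(\sigma_1,\sigma_1',\sigma_2',\sigma_2)\qquad\text{and}\qquad(\sigma_2,\sigma_1',\sigma_2',\sigma_1).$$
It gives $a(\sigma_1)=a(\sigma_2')=a(\sigma_2)$. So $a(\phi)$ is even, a contradiction.

In general, write $\phi=\bigoplus\sigma_i|\cdot|^{z_i}$ and $\phi'=\bigoplus\sigma_i'|\cdot|^{z_i'}$, with $\sigma_i,\sigma_i'$ bounded irreducible and $z_i,z_i'$ real. Let $\tau$ be bounded irreducible with $\dim\tau<l$. Taking absolute values at $s=\frac12$ in \eqref{monomial} gives
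$$\sum z_i\,a(\sigma_i\otimes\tau)=\sum z_i'\,a(\sigma_i'\otimes\tau).$$
Consequently $\bigoplus\sigma_i\sim_{l-1}\bigoplus\sigma_i'$. By the bounded case, we may assume that $\sigma_i'=\sigma_i$. Taking for $\tau$ a highly ramified character, and then the trivial character, we obtain
$$\sum(z_i-z_i')=0,\qquad\sum(z_i-z_i')\,a(\sigma_i)=0.$$
There are at most two terms. If there are two, then $a(\sigma_1)\neq a(\sigma_2)$ by parity. Hence $z_i=z_i'$ for all $i$, and $\phi\cong\phi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GL intro}]
If $\phi_\pi\not\cong\phi_{\pi'}$, then $\phi_\pi$ has no inertia invariants by Lemma \ref{reduction}. In that case $a(\phi_\pi)$ is the conductor exponent of $\pi$, and Theorem \ref{GL} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The orthogonal parameter $\phi_\pi$ is a sum of real representations with finite image and of parameters of the form $\tau\oplus\tau^\vee$. The latter have even conductor and trivial determinant. By Serre's theorem (\cite{Ser71}), a real representation has conductor congruent modulo $2$ to that of its determinant. Thus
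$$a(\phi_\pi)\equiv a(\omega_\rho)\equiv v(\rho)\equiv1\pmod2.$$
Theorem \ref{GL} gives $\phi_\pi\cong\phi_{\pi'}$. By Theorem \ref{transfer}, $\pi$ and $\pi'$ have the same central character and satisfy $\mathcal{C}(l)$. Now apply Theorem \ref{known}.
\end{proof}

\section{Optimality of the bound}\label{sharp}

In this section $F$ has characteristic $0$. We prove Theorems \ref{optimal} and \ref{counter} by constructing the following pairs.

\begin{prop}\label{examples}
Let $l\geq2$, and let $\omega$ be a character of $F^\times$ with $\omega^2=1$ and $a(\omega)$ even. There are non-isomorphic cuspidal parameters $\phi\sim_{l-1}\phi'$ of dimension $2l$ which are
\begin{enumerate}
\item orthogonal of determinant $\omega$, provided that $\omega\neq1$ or $lp$ is even;
\item symplectic.
\end{enumerate}
If $l$ is odd, they can be taken irreducible in \textup{(2)}, and also in \textup{(1)} when $\omega=\eta$.
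\end{prop}

We use three standard facts about induction.
\begin{enumerate}
\item[(I1)] Let $K=F(\varpi^{1/l})$, and let $\chi$ be a character of $K^\times$ with $\sw(\chi)=m$. Suppose that $m$ is large, or that $m\geq1$ and $p\nmid l$. Then $W_K^m=W_F^u$ and $W_K^{m+}=W_F^{u+}$, where $u=m/l+v(l)$. All slopes of $\Ind_{K/F}\chi$ equal $u$.
\item[(I2)] Let $K/K_0$ be quadratic, with character $\omega_{K/K_0}$. Then $\Ind_{K/K_0}\chi$ is orthogonal if $\chi|_{K_0^\times}=1$, and symplectic if $\chi|_{K_0^\times}=\omega_{K/K_0}$. Further induction preserves the type.
\item[(I3)] For any finite $K/F$, we have $\det\Ind_{K/F}\xi=\omega_{\mathrm{disc}(K/F)}^{\dim\xi}\cdot(\det\xi)|_{F^\times}$.
\end{enumerate}
Swan conductors of representations of inertia are integers. So a parameter of dimension $l$ with a single slope, of denominator $l$, is irreducible on inertia.

\subsection{Reducible examples}
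These examples are unramified twists, in the spirit of \cite{Adr23, AS25}.

\begin{lemma}\label{twist}
Let $\sigma_1,\sigma_2$ be irreducible of dimension $l$, with the same slope of denominator $l$. Suppose that $\sigma_2$ is isomorphic to neither $\sigma_1$ nor $\sigma_1\eta$. Then $\phi=\sigma_1\oplus\sigma_2$ and $\phi\eta$ are non-isomorphic, have the same determinant, and satisfy $\phi\sim_{l-1}\phi\eta$.
\end{lemma}

\begin{proof}
Since $\sigma_1$ is irreducible on inertia, $\sigma_1\eta\not\cong\sigma_1$. So $\sigma_1\eta$ does not occur in $\phi$. The determinants agree because the dimension is even. If $\tau$ is irreducible with $\dim\tau<l$, then $a(\sigma_1\otimes\tau)=a(\sigma_2\otimes\tau)$ by \eqref{slopes}. Hence
$$\gamma(s,\phi\eta\otimes\tau)=(-1)^{a(\phi\otimes\tau)}\gamma(s,\phi\otimes\tau)=\gamma(s,\phi\otimes\tau).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples} for $l$ even]
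Write $\omega=\omega_\rho$ with $\rho$ a unit. Put $K_1=F(\varpi^{1/l})$ and $K_2=F((\rho\varpi)^{1/l})$. Let $K_{i,0}$ be the subfield of $K_i$ generated by the square of the given generator. Fix a large $m\equiv1\pmod l$.

Since $m$ is odd, $K_{i,0}^\times\cap U_{K_i}^m\subset U_{K_i}^{m+1}$. So either character of $K_{i,0}^\times$ in (I2) extends to a character $\chi_i$ of $K_i^\times$ of Swan conductor $m$. The number of such extensions tends to infinity with $m$. The parameters $\sigma_i=\Ind_{K_i/F}\chi_i$ are irreducible of the required type, with the same slope of denominator $l$.

A parameter of dimension $l$ is induced from at most $l$ characters of $K_2^\times$. We may therefore choose $\chi_2$ so that Lemma \ref{twist} applies. The polynomials defining $K_1$ and $K_2$ have discriminants with ratio $\rho^{l-1}$. So in the orthogonal case, (I3) gives $\det(\sigma_1\oplus\sigma_2)=\omega_\rho$.
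\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}(1) for $l$ odd, $p=2$ and $\omega\neq\eta$]
The extension $K=F(\varpi^{1/l})$ is tame. The positive Swan conductors of the quadratic characters of a dyadic field $K$ are the odd integers less than $2v_K(2)$, together with $2v_K(2)$ itself. Choose a quadratic character $\chi$ of $K^\times$ with $\sw(\chi)=m=2l\,v(2)-1$.

There is a quadratic character $\theta$ of $K^\times$ with $\theta|_{F^\times}=\omega$ and $0<\sw(\theta)<m$. If $\omega$ is ramified, take $\theta=\omega\circ N_{K/F}$, and note that $\sw(\omega)\leq2v(2)-1$ because $a(\omega)$ is even. If $\omega=1$, take any quadratic $\theta$ of Swan conductor $1$. Its restriction to $F^\times$ is unramified, and we multiply by $\eta\circ N_{K/F}$ if necessary.

Put $\sigma_1=\Ind_{K/F}\chi$ and $\sigma_2=\Ind_{K/F}\chi\theta$. They are irreducible and orthogonal of slope $m/l$, and $\det(\sigma_1\oplus\sigma_2)=\omega$. On wild inertia, $\sigma_1$ is the sum of the $l$ conjugates of $\chi$. These are already distinct on $W_F^{m/l}$. Indeed, tame inertia acts on the characters of $W_F^{m/l}/W_F^{m/l+}$ through the $m$-th power of a character of order $l$.

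Now $\chi\theta$ agrees with $\chi$ on $W_F^{m/l}$, but not on wild inertia. So $\sigma_1$ and $\sigma_2$ differ on wild inertia, and Lemma \ref{twist} applies.
\end{proof}

\subsection{Irreducible examples}
The next lemma is contained in the work of Deligne and Henniart (\cite{DH81}). We include a proof of the form we need. Over a finite extension $K/F$ we use the additive character $\psi_K=\psi\circ\operatorname{tr}_{K/F}$.

\begin{lemma}\label{tame}
Let $\xi$ be a parameter of $W_K$ with positive slopes. There is a unique $\delta(\xi)\in K^\times/U_K^1$ such that
$$\gamma(s,\theta\otimes\xi)=\theta(\delta(\xi))^{-1}\gamma(s,\xi)$$
for all tame characters $\theta$. If every slope of $\zeta$ is less than every slope of $\xi$, then $\delta(\xi\otimes\zeta)=\delta(\xi)^{\dim\zeta}$.
\end{lemma}

\begin{proof}
Uniqueness is clear. If $\xi$ is a character, the Gauss sum formula (\cite[\S23]{BH06}) shows that $\delta(\xi)$ exists and is determined by
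$$\xi(1+x)=\psi_K(\delta(\xi)x)\qquad(v_K(x)\geq\sw(\xi)).$$
So it is unchanged when $\xi$ is multiplied by a character of smaller slope. Inductivity in degree zero shows that $\delta$ takes induction to the norm, and $\delta$ takes sums to products.

In general we may assume that $\xi$ is irreducible of slope $u$, and that $\xi$ and $\zeta$ factor faithfully together through a finite group. The image $N$ of $W_K^u$ in this group is abelian and normal, and it acts trivially on $\zeta$. By Clifford theory and Brauer's theorem, $\xi$ is an integral combination of representations $\Ind_H\chi$, where $H\supset N$ and $\chi$ is a character nontrivial on $N$. This proves existence.

By Brauer's theorem in degree zero, $\zeta|_H-\dim\zeta$ is an integral combination of terms $\Ind_{H'}^H(\chi'-1)$, where $H'\supset N$ and $\chi'$ is trivial on $N$. The group $N$ is also a ramification subgroup of $H'$, so $\chi'$ has smaller slope than $\chi|_{H'}$. The case of characters now gives the last assertion.
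\end{proof}

\begin{proof}[Proof of Proposition \ref{examples} in the remaining cases]
Here $l$ is odd, and the parameters are to be symplectic, or orthogonal of determinant $\eta$. Let $E/F$ be the unramified quadratic extension, and put $K_0=F(\varpi^{1/l})$ and $K=EK_0$. Choose a character $\chi$ of $K^\times$ which restricts to $1$ or $\omega_{K/K_0}$ on $K_0^\times$, according to the type, and which has large Swan conductor $m\equiv1\pmod l$.

Conjugation over $K_0$ takes $\chi$ to $\chi^{-1}$, and hence takes $\delta(\chi)$ to $-\delta(\chi)$. So $\delta(\chi)$ has order at most $2$ in $K^\times/K_0^\times U_K^1$. This group is cyclic of order $q+1\geq3$. Choose a nontrivial character $\theta$ of it with $\theta(\delta(\chi))=1$, and put
$$\phi=\Ind_{K/F}\chi,\qquad\phi'=\Ind_{K/F}\chi\theta.$$
Both have the required type, and in the orthogonal case (I3) gives determinant $\eta$. All their slopes equal $u=m/l+v(l)$.

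Put $\sigma=\Ind_{K/E}\chi$ and $\sigma'=\Ind_{K/E}\chi\theta$. They are irreducible and agree on wild inertia, and
$$\phi|_{W_E}=\sigma\oplus\sigma^\vee,\qquad\phi'|_{W_E}=\sigma'\oplus\sigma'^\vee.$$
We claim that $\sigma$ is not self-dual on wild inertia. Otherwise, as $l$ is odd, its restriction would have a nontrivial self-dual irreducible constituent of odd dimension. For odd $p$, a finite $p$-group has no such representation. For $p=2$ the constituents are conjugates of $\chi$, so $\chi^2$ would be tame. This is impossible when $m>2v_K(2)$.

It follows that $\phi$ and $\phi'$ are irreducible and that $\sigma'\not\cong\sigma^\vee$. Also $\det\sigma'/\det\sigma=\theta|_{E^\times}\neq1$. Hence $\phi\not\cong\phi'$.

Let $\tau$ be irreducible with $\dim\tau<l$, so that $\slp(\tau)\neq u$. Write $\tau_K$ for its restriction to $W_K$. By inductivity,
$$\gamma(s,\phi'\otimes\tau)=\theta(\delta(\chi\otimes\tau_K))^{-1}\gamma(s,\phi\otimes\tau).$$
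We apply (I1) and Lemma \ref{tame}. If $\slp(\tau)<u$, then $\delta(\chi\otimes\tau_K)=\delta(\chi)^{\dim\tau}$. If $\slp(\tau)>u$, then $\delta(\chi\otimes\tau_K)=\delta(\tau_K)$. By uniqueness this class is fixed by $\operatorname{Gal}(K/K_0)$, and so it is represented by an element of $K_0^\times$. In both cases $\theta$ takes the value $1$. Thus $\phi\sim_{l-1}\phi'$.
\end{proof}

This proves Theorem \ref{counter}. When $p\nmid2l$ one may take $m=1$, and the examples are then middle supercuspidal representations in the sense of \cite{LS25}.

\subsection{Proof of Theorem \ref{optimal}}
For the split group we need the following lemma. It removes the hypothesis $p>l$ from the corresponding result of \cite{AS25}.

\begin{lemma}\label{det}
Let $p$ be odd, and let $\phi$ be an irreducible orthogonal parameter with $\dim\phi>1$. Then $\dim\phi$ is even. If $\dim\phi\equiv2\pmod4$, then $\det\phi\neq1$.
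\end{lemma}

\begin{proof}
Let $N$ be the wild inertia group if $\phi$ is wild, and the inertia group otherwise. Let $\theta$ be an irreducible constituent of $\phi|_N$. Then $\theta\not\cong\theta^\vee$. In the wild case this holds because $p$ is odd. In the tame case, a character of order at most $2$ would be fixed by Frobenius, forcing $\dim\phi=1$.

Let $W_K$ and $W_{K_0}$ be the stabilizers of $\theta$ and of $\{\theta,\theta^\vee\}$. Since $\phi$ is self-dual, $[K:K_0]=2$. By Clifford theory $\phi=\Ind_{K_0/F}\phi_0$, where $\phi_0$ is the sum of the isotypic subspaces for $\theta$ and $\theta^\vee$. These subspaces are isotropic and dual to each other, so $\dim\phi$ is even.

If $\dim\phi\equiv2\pmod4$, then both subspaces have odd dimension and $[K_0:F]$ is odd. An isometry exchanging them has determinant $-1$, and one preserving them has determinant $1$. So $\det\phi_0=\omega_{K/K_0}$, and (I3) gives $\det\phi=\omega_{K/K_0}|_{F^\times}$. This character is nontrivial, because $F^\times/F^{\times2}\to K_0^\times/K_0^{\times2}$ is an injection between groups of order $4$.
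\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
\emph{Upper bounds.} We have $r_{\mathrm{sc}}\leq r_{\mathrm{gen}}\leq l$ by the results recalled in the introduction. Theorem \ref{main} gives the bound $l-1$ in the first row.

In the second row, the parameter of a $\psi$-generic supercuspidal representation is cuspidal with trivial determinant. By Lemma \ref{det}, it is neither irreducible nor a sum of two irreducible parameters of dimension $l$. By Lemma \ref{reduction}, it is determined by $\mathcal{C}(l-1)$. So Theorem \ref{known} gives $r_{\mathrm{sc}}\leq l-1$.

\emph{Lower bounds.} By Lemma \ref{reduction}, the pairs in Proposition \ref{examples} have no constituent of dimension $1$. In particular, the two members of a pair have the same root number. We apply Theorem \ref{transfer} to turn the parameters below into supercuspidal representations with the same central character.

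For $\SO_{2l}^\rho$ in the third row, use Proposition \ref{examples}(1) with $\omega=\omega_\rho$. For $\Sp_{2l}$, use it with $\omega=\eta$ and add the summand $\eta$ to both parameters. For $\SO_{2l+1}$, use Proposition \ref{examples}(2). In each case we get $r_{\mathrm{sc}}\geq l$.

In the first two rows, $\omega_\rho\neq\eta$. If $l\geq3$, take the pair $\phi\sim_{l-2}\phi'$ of dimension $2(l-1)$ and determinant $\eta$, and add $\eta\oplus\omega_\rho$ to both. This gives $r_{\mathrm{sc}}\geq l-1$. If $l=2$, there are infinitely many cuspidal parameters for $\SO_4^\rho$ and only two central characters, so $r_{\mathrm{sc}}\geq1$.

It remains to show that $r_{\mathrm{gen}}\geq l$ in the second row. By (I1), there is an irreducible $\sigma$ of dimension $l$ whose slope has denominator $l$. For $\chi$ unramified, put $\phi_\chi=\sigma\chi\oplus\sigma^\vee\chi^{-1}$. This is the parameter of a generic subquotient of a representation induced from the Siegel parabolic subgroup, and the central character of that subquotient does not depend on $\chi$. By \eqref{slopes}, $a(\sigma\otimes\tau)=a(\sigma^\vee\otimes\tau)$ for irreducible $\tau$ with $\dim\tau<l$. So $\phi_\chi\sim_{l-1}\phi_1$ for every $\chi$, while $\phi_\chi\cong\phi_1$ for only finitely many $\chi$.
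\end{proof}

\end{document}
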